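\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\dv}{\operatorname{div}}
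\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title[Fluctuations across a condensation front]{Non-equilibrium fluctuations across a condensation front in zero-range systems with slow sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider symmetric zero-range processes on $\Z/N\Z$ with a sparse set of slow sites, for instance $N^\gamma$ equally spaced ones with $1/4<\gamma<1/2$. Above a critical density the excess mass condenses. The macroscopic evolution is then a one-phase Stefan problem in which the condensed region melts.

We prove a central limit theorem around classical solutions of this free boundary problem, jointly for the density field and the condensate. The limit solves the linearized Stefan problem driven by conservative white noise. In the condensed phase the diffusivity vanishes but the noise does not, so the field evolves there as the spatial derivative of a Brownian sheet.

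The jump rates are bounded and need not be monotone. They include the condensing rates $g(n)=1+b/n$, $b>60$, with slow sites of rate $1$. In that case the limit equation is the one predicted for the homogeneous model. The initial state need not be close to local equilibrium. The proof uses no spectral gap, logarithmic Sobolev inequality or coupling. It rests on a second-order Boltzmann--Gibbs principle out of equilibrium, obtained from Stein's equation for the one-site marginal.
\end{abstract}

\subjclass[2020]{60K35, 60F05, 35R35}
\keywords{zero-range, condensation, slow site, non-equilibrium fluctuations, Stefan problem, Boltzmann--Gibbs principle}

\maketitle

\section{Introduction}
Our aim is a central limit theorem for zero-range processes which are far from equilibrium and partly condensed. In such a system a fluid phase and a condensed phase are separated by a moving front. We ask how the noise of the particle motion propagates in each phase and across the front.

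There are two standard mechanisms for condensation. The first is the presence of slow sites. Sethuraman and Xue \cite{SX} found the hydrodynamic limit of symmetric attractive zero-range processes with finitely many of them. For bounded rates, a slow site caps the nearby density and stores the excess as a point mass. The second mechanism is a decreasing jump rate, such as $g(n)=1+b/n$ \cite{Evans,GSS}. For these rates, Stamatakis \cite{Sta} proved the hydrodynamic limit from smooth subcritical profiles. Loulakis and Stamatakis \cite{LS} obtained a Young measure form of the expected equation $\partial_t\rho=\partial_z^2\Phi(\rho)$, in which $\Phi$ is constant above the critical density. All of these results are at the level of the law of large numbers.

Fluctuations out of equilibrium are understood in fewer cases. Ferrari, Presutti and Vares \cite{FPV} treated the zero-range process with constant rate. Chang and Yau \cite{CY} treated one-dimensional Ginzburg--Landau models, using an $H^{-1}$ norm and a logarithmic Sobolev inequality. Jara and Menezes \cite{JM} developed a sharp relative entropy method for exclusion processes in dimension $d\le 3$; see also Landim and Sethuraman \cite{LaSe}. For symmetric exclusion with a slow bond, see \cite{EFGNT}. For zero-range processes with general bounded rates, Gon\c calves, Neumann and Ricciuti \cite{GNR} found the fluctuations of the boundary driven steady state, and they list the non-stationary case as a problem. In all these works the limit equation is uniformly parabolic in the bulk.

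Stefan problems have been derived from several particle systems, for example in \cite{CS,LV,BES}. Fluctuation results for the supercooled problem, in a model of aggregation type, are due to Blore, Flynn and Hambly \cite{BFH}. We know of no non-equilibrium central limit theorem in the literature for a zero-range process with a condensed phase.

Here we prove one. The number of slow sites grows with $N$, so that the condensate occupies a macroscopic region. The regular sites may themselves have condensing rates.

\subsection{Sketch of results}
A regular site holding $n$ particles sends one to each neighbor at rate $g(n)$. A slow site does so at rate $g_*(n)$, which is at most $\varphi_*$ and tends to $\varphi_*$. Let $\rho_*$ be the density at fugacity $\varphi_*$. Let $\Phi(\rho)$ be the fugacity at density $\rho\le\rho_*$, and put $\Phi=\varphi_*$ above $\rho_*$. The macroscopic equation is
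\begin{equation}\label{pde}
\partial_t\rho=\partial_z^2\Phi(\rho).
\end{equation}
The condensed region $F_t=\{\rho(t,\cdot)>\rho_*\}$ shrinks as its mass evaporates into the fluid, and $\rho$ jumps at its boundary.

Suppose there are fewer than $N^{1/2}$ slow sites and the gaps between them are shorter than $N^{3/4}$, in both cases by a small power of $N$. Theorem \ref{thm:clt} states that the fluctuation field around a classical solution of \eqref{pde} converges to the solution of
\begin{equation}\label{spde}
\partial_tY=\partial_z^2(DY)+\partial_z\big(\sqrt{2\Phi(\rho)}\,\dot W\big),
\qquad D=\Phi'(\rho).
\end{equation}
The coefficient $D$ is discontinuous across the front and vanishes on $F_t$, and \eqref{spde} is understood by duality. The theorem also gives the fluctuations of the condensate, including its total mass. The limit does not depend on where the slow sites are.

There are two main limitations. First, we work with classical solutions, so we stop before two fronts collide. Second, we do not treat the homogeneous condensing model. For $g(n)=1+b/n$ we need to replace $g$ by its limiting value $1$ on a vanishing fraction of the sites, such as $N^{-2/3}$. See Remark \ref{rmk:limits}.

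\subsection{Proof ideas}
We test the density against the solution $G$ of the backward equation dual to \eqref{spde}. This gives the initial fluctuation, a martingale, and a nonlinear remainder. The task is to show that the remainder is $o(N^{-1/2})$ per site.

\subsubsection{The fluid}
Under the one-site law of fugacity $\phi$, a centered function of the occupation number can be written as $g(n)h(n-1)-\phi h(n)$. This is Stein's equation for a discrete Gibbs law; see \cite{ER}. The term $g(\eta(x))h(\eta(x)-1)$ describes the removal of a particle at $x$. The particle can instead be removed at a nearby site, at a cost controlled by the Dirichlet form. Doing this twice shows that the remainder is quadratic in the difference between a block average of the jump rates and the macroscopic fugacity (Proposition \ref{prop:BG}).

Second-order Boltzmann--Gibbs principles were introduced in equilibrium by Gon\c calves and Jara \cite{GJ}, and proved without a spectral gap for polynomial functions in \cite{GJS}. Summation by parts along flows is used in \cite{JM}. Our basic estimate, Lemma \ref{lem:flow}, extends the argument of \cite[Lemma 9.1]{SX} to coefficients depending on the configuration.

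\subsubsection{The condensate and the front}
Following \cite{CY}, we control the quadratic term through the $H^{-1}$ distance between the configuration and the macroscopic profile. In the presence of a condensate, the dissipation of this distance has additional terms. One counts large clusters on regular sites. Another is the condensate found in the fluid region, weighted by $\varphi_*-\Phi(\rho)$. A third is the time integral of $\varphi_*-g$ over the condensed region. This last term has no sign, since the fluid can be supersaturated, but the slow sites make its negative part negligible (Lemma \ref{lem:super}).

The weight $\varphi_*-\Phi(\rho)$ vanishes at the front, so the dissipation degenerates where the equation is most singular. However, the coefficient of the remainder vanishes there at the same linear rate (Lemma \ref{lem:dual}). The whole remainder is therefore bounded by the dissipation, and we never need to locate the microscopic front.

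\subsection{Paper outline}
Sections \ref{sec:model} and \ref{sec:initial} describe the model and the initial measures. The results are stated in Section \ref{sec:results}. They are proved in Section \ref{sec:outline} from estimates established afterwards. Section \ref{sec:bulk} contains the Boltzmann--Gibbs principle, Section \ref{sec:slow} the two estimates which use the slow sites, and Section \ref{sec:energy} the energy estimate. The backward equation is solved in Section \ref{sec:dual}.

\section{Model description}\label{sec:model}
Let $\T_N=\Z/N\Z$ and $\T=\R/\Z$. We write $x,y$ for sites and $z$ for points of $\T$. Let $\D_N\subset\T_N$ be the set of slow sites; the other sites are called regular. Put $g_x=g_*$ for $x\in\D_N$ and $g_x=g$ otherwise. The process $\eta_t\in\N_0^{\T_N}$ has generator $N^2L_N$, where
\[
L_NU(\eta)=\sum_{x\in\T_N}g_x(\eta(x))\big\{U(\eta^{x,x+1})+U(\eta^{x,x-1})-2U(\eta)\big\}.
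\]
Here $\eta^{x,y}=\eta-\delta_x+\delta_y$, and $\delta_x$ is a single particle at $x$. We often abbreviate $g_x(\eta(x))$ to $g_x$. A product such as $g_xU(\eta-\delta_x)$ is zero when $\eta(x)=0$. Constants $C,c>0$ do not depend on $N$, which is always taken large.

\begin{Cond}\label{cond:slow}
Let $n_N=|\D_N|$, and let $\ell_N$ be the largest distance between consecutive slow sites. For some $\kappa>0$,
\[
\e_N:=\frac{n_N}{N}+\frac{\ell_N^2}{N^2}\le CN^{-1/2-\kappa}.
\]
\end{Cond}

Since $n_N\ell_N\ge N$, we always have
\begin{equation}\label{epslow}
\e_N\ge (n_N/N)^{2/3}(\ell_N^2/N^2)^{1/3}\ge N^{-2/3}.
\end{equation}
In particular $\kappa\le1/6$. The condition holds for $\lfloor N^\gamma\rfloor$ evenly spread sites when $1/4<\gamma<1/2$. It holds with $\kappa=1/6$ for the perfect cubes in $\{0,\dots,N-1\}$.

\begin{Cond}\label{cond:rates}
The rates $g$ and $g_*$ vanish at $0$, and are bounded above and away from zero on $\{1,2,\dots\}$. For some $\varphi_*>0$:
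\begin{enumerate}
\item $g_*\le\varphi_*$ and $\sup_n n(\varphi_*-g_*(n))<\infty$;
\item $b:=\liminf_{n\to\infty}n\big(g(n)/\varphi_*-1\big)>10/\kappa$, where $b=\infty$ is allowed.
\end{enumerate}
\end{Cond}

\begin{Exam}
(a) Let $g$ increase to $1$ with $1-g(n)=O(1/n)$, and let $g_*=g/\lambda$ with $\lambda>1$. These are bounded rates of the kind considered in \cite{SX}. Here $\varphi_*=1/\lambda$ and $b=\infty$.

(b) Let $g(n)=1+b/n$ and $g_*(n)=1$ for $n\ge1$. Then $\varphi_*=1$, and $\rho_*=1/(b-2)$ is the critical density of the homogeneous model. When $\kappa=1/6$, the condition is $b>60$.

(c) Let $g(n)=1+an^{-\theta}$ and $g_*(n)=1$ for $n\ge1$, with $a>0$ and $0<\theta<1$. Then $\varphi_*=1$ and $b=\infty$.
\end{Exam}

For the rest of the paper, fix $q$ with $10/\kappa<q<b$, and set
\[
K=\big\lceil N^{2/(3q)}\big\rceil,\qquad k=\big\lceil N^{2/3}\big\rceil .
\]
The first is a cutoff on occupation numbers and the second is a block length. Note that $q>60$ and $K^{-q}\le\e_N$. For some $q'>q$ and all large $n$,
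\begin{equation}\label{gtail}
g(n)\ge\varphi_*(1+q'/n).
\end{equation}

\subsection{Invariant measures}
Write $g(n)!=g(1)\cdots g(n)$. For $0<\phi\le\varphi_*$, let
\[
\cP_\phi(n)=\frac{\phi^n}{Z(\phi)\,g(n)!},\qquad R(\phi)=\sum_n n\,\cP_\phi(n),
\]
where $Z(\phi)$ is the normalizing constant. By \eqref{gtail}, $\phi/g(i)\le(i/(i+1))^q$ for all large $i$. Hence, uniformly in $\phi$,
\begin{equation}\label{ratio}
\cP_\phi(j)\le C\Big(\frac{n+1}{j+1}\Big)^{q}\cP_\phi(n),\qquad j\ge n\ge0 .
\end{equation}
It follows that $R$ is of class $C^{40}$ on $[0,\varphi_*]$, and $R'(\phi)=\operatorname{Var}(\cP_\phi)/\phi>0$. Put $\rho_*=R(\varphi_*)$ and $\Phi(\rho)=R^{-1}(\rho\wedge\rho_*)$.

Let $\nu$ be the product measure whose marginal at $x$ is proportional to $\phi_0^n/g_x(n)!$, with $\phi_0=\varphi_*/2$. For every bounded $U$ and every site $x$, slow or regular,
\begin{equation}\label{ibp}
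E_\nu\big[g_x\,U(\eta)\big]=\phi_0\,E_\nu\big[U(\eta+\delta_x)\big].
\end{equation}
Thus $\nu$ is reversible, with Dirichlet form
\begin{equation}\label{dform}
-E_\nu[UL_NU]=\phi_0\sum_xE_\nu\big[\big(U(\eta+\delta_{x+1})-U(\eta+\delta_x)\big)^2\big].
\end{equation}

\subsection{Stein's equation}
For $h:\N_0\to\R$, define
\[
\cA_\phi h(n)=g(n)h(n-1)-\phi\,h(n),\qquad
\cS_\phi h(n)=\frac1{\phi\,\cP_\phi(n)}\sum_{j>n}h(j)\cP_\phi(j).
\]
In particular $\cA_\phi1=g-\phi$. Put $\iota_\phi(n)=n-R(\phi)$.

\begin{Lem}\label{lem:stein}
The following hold uniformly for $\phi$ in a compact subset of $(0,\varphi_*]$.
\begin{enumerate}
\item Suppose $h$ has mean zero under $\cP_\phi$ and $|h(n)|\le (1+n)^a$, with $a\in\{1,2\}$. Then $\cA_\phi\cS_\phi h=h$ and $|\cS_\phi h(n)|\le C(1+n)^{a+1}$.
\item We have $\cS_\phi\iota_\phi\ge c$, and the mean of $\cS_\phi\iota_\phi$ under $\cP_\phi$ is $R'(\phi)$.
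\end{enumerate}
\end{Lem}

\begin{proof}
For $n\ge1$, the identity in (1) follows from $g(n)\cP_\phi(n)=\phi\cP_\phi(n-1)$. For $n=0$ it follows from the centering of $h$. The bound follows from \eqref{ratio}.

If $n\ge R(\phi)$, keeping only the term $j=n+1$ gives $\cS_\phi\iota_\phi(n)\ge1/g(n+1)$. If $n<R(\phi)$, then
\[
\cS_\phi\iota_\phi(n)=\frac{\sum_{j\le n}(R(\phi)-j)\cP_\phi(j)}{\phi\,\cP_\phi(n)}
\ge\frac{\cP_\phi(1)\cP_\phi(0)}{\phi}\ge\frac1{g(1)Z(\varphi_*)^2}.
\]
Finally, the mean of $\cS_\phi\iota_\phi$ is $\phi^{-1}\sum_jj\,\iota_\phi(j)\cP_\phi(j)=R'(\phi)$.
\end{proof}

\section{Initial measures}\label{sec:initial}
Let $\rho_0$ be a bounded, piecewise Lipschitz profile on $\T$. Let $\mu^N$ be the law of $\eta_0$, and let $\E_N$ denote expectation for the process started from $\mu^N$. Define
\[
Y_0^N(G)=\frac1{\sqrt N}\sum_xG(x/N)\big(\eta_0(x)-\rho_0(x/N)\big).
\]

\begin{Cond}\label{cond:init}
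The following hold.
\begin{enumerate}
\item $\E_N[\eta_0(x)]\le C$ for all regular $x$.
\item For $0\le x<N$,
\[
\E_N\Big[\Big(\sum_{y=0}^x\big(\eta_0(y)-\rho_0(y/N)\big)\Big)^2\Big]\le CN^2\e_N .
\]
\item There is a bounded $v_0\ge0$ such that, for each $G\in C^1(\T)$, $Y^N_0(G)$ converges in law to a centered Gaussian variable with variance $\int_\T v_0G^2\,dz$.
\end{enumerate}
\end{Cond}

For example, the $\eta_0(x)$ may be independent, with means $\rho_0(x/N)$, bounded fourth moments, and variances $v_0(x/N)$ for a piecewise continuous $v_0$. Poisson variables are allowed. So are the deterministic configurations obtained by rounding the partial sums of $\rho_0(x/N)$, with $v_0=0$. In these examples the excess mass is not yet condensed at time $0$.

No separate assumption on entropy is needed. The rates are bounded, so $-\log\nu(\eta)\le C\sum_x(1+\eta(x))$. By item (2), the relative entropy therefore satisfies
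\begin{equation}\label{entropy}
\operatorname{Ent}(\mu^N|\nu)\le\E_N[-\log\nu(\eta_0)]\le CN .
\end{equation}

\section{Results}\label{sec:results}
Fix a time horizon $T>0$. We first specify the solutions of \eqref{pde} around which we expand.

\begin{Def}\label{def:classical}
A \emph{classical solution} on $[0,T]$ is a function
\[
\rho(t,z)=R(\varphi(t,z))+\m(t,z),\qquad \m(t,z)=\m_0(z)\id\{z\in F_t\},
\]
with the following properties.
\begin{enumerate}
\item For each $t\in[0,T]$, $F_t$ is a finite union of disjoint nondegenerate arcs $[l_i(t),r_i(t)]$. The fronts $l_i,r_i$ are of class $C^6$, and $\dot l_i>0>\dot r_i$.
\item The function $\m_0$ is Lipschitz and positive on $F_0$, and zero elsewhere.
\item The function $\varphi$ is continuous, and equals $\varphi_*$ on $F_t$. On the fluid region $\Omega=\{(t,z):z\notin F_t\}$ it is $C^6$ up to the boundary, takes values in $(0,\varphi_*)$, and solves $\partial_tR(\varphi)=\partial_z^2\varphi$.
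\item The Stefan conditions hold:
\[
\m_0(l_i)\,\dot l_i=\partial_z\varphi(t,l_i-),\qquad \m_0(r_i)\,\dot r_i=\partial_z\varphi(t,r_i+).
\]
\end{enumerate}
We also allow the cases $F_t\equiv\emptyset$ and $F_t\equiv\T$, in which there are no fronts.
\end{Def}

Such a $\rho$ satisfies $\Phi(\rho)=\varphi$, and integration by parts gives, for Lipschitz $\Lambda$,
\begin{equation}\label{weak}
\frac{d}{dt}\int_\T\Lambda\rho\,dz=-\int_\T\Lambda'\,\partial_z\varphi\,dz .
\end{equation}
So $\rho$ is a weak solution of \eqref{pde}. Let $\tau(z)$ be the total time in $[0,T]$ that $z$ spends in $F_t$. It is a Lipschitz function, equal to $0$ outside $F_0$ and to $T$ on $F_T$. Set $D=1/R'(\varphi)$ on $\Omega$ and $D=0$ elsewhere.

\begin{Rmk}
Classical solutions exist with any prescribed smooth shrinking fronts. Choose the fronts on $[-1,T]$. Solve the uniformly parabolic equation in (3) from time $-1$, with boundary value $\varphi_*$ and smooth data taking values in $(0,\varphi_*)$ inside the fluid intervals \cite{LSU}. By Hopf's lemma, $\partial_z\varphi\neq0$ on the fronts, so (4) defines a positive $\m_0$ on the region which melts. For the problem with given initial data, see \cite{Mei}.
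\end{Rmk}

\subsection{Fluctuation limits}
Call a site \emph{fluid} if it is regular and holds at most $K$ particles, and let $\chi_x=\chi_x(\eta)$ be the indicator of this event. The density and condensate fluctuation fields are
\begin{align*}
Y^N_t(H)&=\frac1{\sqrt N}\sum_xH(x/N)\big\{\eta_t(x)-\rho(t,x/N)\big\},\\
\mathcal C^N_t(H)&=\frac1{\sqrt N}\sum_xH(x/N)\big\{(1-\chi_x(\eta_t))\eta_t(x)-\m(t,x/N)\big\}.
\end{align*}
We consider three kinds of observables $O^N$. Each has a \emph{dual function} $G$, which solves
\begin{equation}\label{dual}
\partial_tG+D\,\partial_z^2G=-\psi\quad\text{for }t<s,\qquad G(s,\cdot)=H,
\end{equation}
and is zero for $t>s$.
\begin{enumerate}
\item[(a)] $O^N=\int_0^TY^N_t(f_t)\,dt$ with $f\in C_c^\infty([0,T)\times\T)$. Here $s=T$, $H=0$ and $\psi=f$.
\item[(b)] $O^N=Y^N_s(H)$ with $s\in(0,T]$, where $H\in C^\infty(\T)$ is affine near each point of $\partial F_s$. Here $\psi=0$.
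\item[(c)] $O^N=\int_0^T\mathcal C^N_t(f_t)\,dt$ with $f$ as in (a). Here $s=T$, $H=0$ and $\psi=f\,\id\{z\in F_t\}$.
\end{enumerate}
By Lemma \ref{lem:dual}, problem \eqref{dual} has exactly one Lipschitz solution with $\partial_z^2G$ bounded. We write $G_0=G(0,\cdot)$.

\begin{Thm}\label{thm:clt}
Let $\rho$ be a classical solution on $[0,T]$. Assume Conditions \ref{cond:slow}, \ref{cond:rates} and \ref{cond:init}, with $\rho_0=\rho(0,\cdot)$. Then any finitely many observables of types {\rm(a)--(c)} converge jointly in law. The limit of the observable with dual function $G$ is
\[
Y_0(G_0)+\int_0^T\!\!\int_\T\sqrt{2\varphi(t,z)}\;\partial_zG(t,z)\,W(dt,dz),
\]
where $W$ is a space-time white noise and $Y_0$ is an independent white noise on $\T$ of intensity $v_0$.
\end{Thm}

The theorem follows from an approximation on the original probability space. Let $J_x(t)$ be the net number of jumps from $x$ to $x+1$ up to time $t$. Then
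\[
\widetilde J_x(t)=J_x(t)-N^2\int_0^t(g_x-g_{x+1})\,ds
\]
are orthogonal martingales, with $d\langle\widetilde J_x\rangle_t=N^2(g_x+g_{x+1})\,dt$. Define
\[
M^N(G)=\frac1{\sqrt N}\sum_x\int_0^T\Big\{G\Big(t,\frac{x+1}N\Big)-G\Big(t,\frac xN\Big)\Big\}\,d\widetilde J_x(t).
\]

\begin{Thm}\label{thm:linear}
Under the same assumptions, each observable $O^N$ with dual function $G$ satisfies
\[
\E_N\big|O^N-Y_0^N(G_0)-M^N(G)\big|\le C\sqrt N\,K^{15}\e_N\le CN^{10/q-\kappa}.
\]
The right side tends to zero.
\end{Thm}

\begin{Exam}[Inside the condensed phase]
If $H$ is supported in the interior of $F_s$, then $G=H$ on $[0,s]$. In the limit,
\[
Y_s(H)=Y_0(H)+\sqrt{2\varphi_*}\int_0^s\!\!\int_\T H'(z)\,W(dt,dz).
\]
Thus the macroscopic profile is frozen while the variance of its fluctuations grows linearly, at rate $2\varphi_*\int (H')^2dz$. The field is one derivative rougher than the white noise seen in an equilibrium fluid. These fluctuations are released into the fluid when the front passes.
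\end{Exam}

\subsection{Remarks on the assumptions}
\begin{Rmk}\label{rmk:limits}
We expect that the exponents $1/2$ and $3/4$ in Condition \ref{cond:slow} cannot be improved for this centering, but we do not prove this. A slow site holding typically $N/n_N$ particles should be empty for a fraction of time of order $n_N/N$. Moving the excess mass to the nearest slow sites should change smooth averages by order $\ell_N^2/N^2$. Either bias would show at scale $N^{-1/2}$. We have not optimized the threshold $10/\kappa$ for $b$.

The proof needs slow sites only in the two lemmas of Section \ref{sec:slow}. For the homogeneous model $g(n)=1+b/n$, their role would have to be played by spontaneously formed clusters, which keep merging and disappearing. We have not been able to prove the analogue of Lemma \ref{lem:super} in that case.
\end{Rmk}

\section{Proof outline}\label{sec:outline}
We prove the theorems here, assuming three results established later.

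\subsection{Notation and main estimates}
A subscript $x$ on a macroscopic function denotes its value at $(t,x/N)$, and we put $\phi_x=\varphi(t,x/N)$. At site $x$, the symbols $\cA$, $\cS$ and $\iota$ refer to the fugacity $\phi_x$, and functions of one integer are evaluated at $\eta(x)$. For a function $U(t,\eta)$, let
\[
\av U=\frac1N\E_N\int_0^TU(t,\eta_t)\,dt,\qquad
\|U\|_*=\sup_{t\le T}\frac1N\E_N\Big|\int_0^tU(s,\eta_s)\,ds\Big| .
\]
Then $|\av U|\le\|U\|_*\le\av{|U|}$. Define
\[
\xi_x=g_x-\phi_x,\qquad d_x=\frac1k\sum_{y=x+1}^{x+k}g_y-\phi_x,\qquad
u_x(t)=\int_0^t\big(\varphi_*-g_x(\eta_s(x))\big)ds .
\]
The quantities to be estimated are
\begin{gather*}
\cE=\Big\langle\sum_xd_x^2\Big\rangle,\qquad
\cB=\Big\langle\sum_x(1-\chi_x)\,\eta(x)\,(\varphi_*-\phi_x)\Big\rangle,\\
\cT=\Big\langle\sum_{x\notin\D_N}\id\{\eta(x)>K\}\Big\rangle,\qquad
\cT_0=\Big\langle\sum_{x\notin\D_N}\id\{\eta(x)=K+1\}\Big\rangle,\\
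\cU=\sup_{t\le T}\frac1N\sum_{x:\,x/N\in F_0}\E_N\big|u_x\big(t\wedge\tau(x/N)\big)\big|,\\
\cR=K^3N^{-1/3}\sqrt{\cE}+K^5\big(N^{-2/3}+\cT_0\big).
\end{gather*}

Call a family $h_x(t,\cdot)$, $x\notin\D_N$, \emph{admissible} if each function has mean zero under $\cP_{\phi_x}$ and $|h_x(t,n)|\le C(1+n)^2$. We set $h_x=0$ at slow sites.

\begin{Prop}[Second-order Boltzmann--Gibbs principle]\label{prop:BG}
For every admissible family,
\[
\Big\|\sum_x\chi_x\big(\cA h_x-d_x^2\,\cS h_x\big)\Big\|_*\le C\cR .
\]
\end{Prop}

\begin{Prop}[Energy estimate]\label{prop:energy}
We have $\cE+\cT+\cB+\cU+\cR\le CK^{12}\e_N$.
\end{Prop}

Since $\chi_x|\cS h_x|\le CK^3$, the two propositions give, for every admissible family,
\begin{equation}\label{BGfinal}
\Big\|\sum_x\chi_x\,\cA h_x\Big\|_*\le CK^{15}\e_N .
\end{equation}

\begin{Lem}[Dual functions]\label{lem:dual}
Let $f\in C_c^\infty([0,T)\times\T)$, and let $H\in C^\infty(\T)$ be affine near each point of $\partial F_T$. Let $w=0$ or $w=-fR'(\varphi)$. There is a unique Lipschitz function $G$, with $\partial_z^2G$ bounded, such that
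\[
\partial_tG=-f-Dp,\qquad p:=\partial_z^2G+w,\qquad G(T,\cdot)=H .
\]
Moreover:
\begin{enumerate}
\item $\partial_z^2G(t,\cdot)$ is Lipschitz on each arc of $\T\setminus(\partial F_t\cup\partial F_T)$, uniformly in $t$;
\item $|p|\le C(\varphi_*-\varphi)$ on $\Omega$;
\item for $z\in F_0\setminus(\partial F_0\cup\partial F_T)$, the map $t\mapsto p(t,z)$ is bounded and Lipschitz on $[0,\tau(z))$, uniformly in $z$.
\end{enumerate}
\end{Lem}

When $w=0$, the equation is \eqref{dual} with $\psi=f$. When $w=-fR'(\varphi)$, we have $Dw=-f\id_\Omega$, and it is \eqref{dual} with $\psi=f\,\id\{z\in F_t\}$.

\subsection{Stochastic differentials}
Write $\Delta$ for the unscaled discrete Laplacian, and discretize $\rho$ by
\[
\bar\rho_x(t)=N\int_\T(1-|Nz-x|)_+\,\rho(t,z)\,dz .
\]
We use \eqref{weak}, and the fact that $\rho(t,\cdot)$ is piecewise Lipschitz with boundedly many jumps. They give
\begin{equation}\label{discrete}
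\partial_t\bar\rho_x=N^2\Delta\phi_x,\qquad \sum_x|\bar\rho_x-\rho_x|\le C .
\end{equation}
Conservation of particles reads
\begin{equation}\label{conservation}
d\eta_t(x)=N^2\Delta g_x\,dt+d\widetilde J_{x-1}-d\widetilde J_x .
\end{equation}
Hence, for $G$ as in Lemma \ref{lem:dual},
\begin{multline}\label{dynkin}
\sum_xH_x\big(\eta_T(x)-\bar\rho_x(T)\big)-\sum_xG_x(0)\big(\eta_0(x)-\bar\rho_x(0)\big)\\
=\sqrt N\,M^N(G)+\int_0^T\sum_x\big\{\partial_tG_x\,(\eta_t(x)-\bar\rho_x)+N^2\Delta G_x\,\xi_x\big\}\,dt .
\end{multline}

\subsection{Proof of Theorems \ref{thm:clt} and \ref{thm:linear}}
For an observable of type (b) we may shorten the horizon and assume $s=T$. So it is enough to consider $H,f,w,G,p$ as in Lemma \ref{lem:dual}.

\smallskip
{\it Step 1.} By Lemma \ref{lem:dual}(1), $\sum_x|N^2\Delta G_x-(\partial_z^2G)_x|\le C$. Since $\xi_x$ is bounded, \eqref{discrete} and \eqref{dynkin} give
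\begin{multline}\label{decomp}
Y^N_T(H)+\int_0^TY^N_t(f_t)\,dt+\frac1{\sqrt N}\int_0^T\sum_xw_x\xi_x\,dt\\
=Y^N_0(G_0)+M^N(G)+\frac1{\sqrt N}\int_0^T\sum_x\Xi_x\,dt+O(N^{-1/2}),
\end{multline}
where $\Xi_x=p_x\{\xi_x-D_x(\eta(x)-\rho_x)\}$. The error term is bounded deterministically.

\smallskip
{\it Step 2.} Suppose $(t,x/N)\in\Omega$, so that $\rho_x=R(\phi_x)$ and $D_x=1/R'(\phi_x)$. At a regular site, Lemma \ref{lem:stein} gives
\[
\Xi_x=\cA h_x,\qquad h_x=p_x\big(1-D_x\,\cS\iota\big).
\]
By the same lemma, this family, extended by zero outside $\Omega$, is admissible. So the sites with $\chi_x=1$ are covered by \eqref{BGfinal}. At the other sites, Lemma \ref{lem:dual}(2) gives
\[
|\Xi_x|\le C+C\eta(x)(\varphi_*-\phi_x).
\]
Their contribution to the $\|\cdot\|_*$ norm is at most $C(\cT+n_N/N+\cB)$. Therefore
\[
\Big\|\sum_x\Xi_x\,\id\{(t,x/N)\in\Omega\}\Big\|_*\le CK^{15}\e_N .
\]

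\smallskip
{\it Step 3.} In the condensed region, $\Xi_x\,dt=-p_x\,du_x$. Write $\tau_x=\tau(x/N)$. By Lemma \ref{lem:dual}(3) and integration by parts,
\[
\Big|\int_0^{\tau_x}\Xi_x\,dt\Big|\le C|u_x(\tau_x)|+C\int_0^T|u_x(t\wedge\tau_x)|\,dt .
\]
The boundedly many sites excluded in that lemma contribute $O(1)$ in total. Thus
\[
\frac1N\E_N\Big|\sum_x\int_0^{\tau_x}\Xi_x\,dt\Big|\le C\Big(\cU+\frac1N\Big)\le CK^{12}\e_N .
\]
Together with Step 2, this bounds the remainder in \eqref{decomp} by $C\sqrt NK^{15}\e_N$ in $L^1$. Taking $w=0$ proves Theorem \ref{thm:linear} for types (a) and (b), since $K^{15}\le CN^{10/q}$.

\smallskip
{\it Step 4.} For type (c), note that
\[
Y^N_t(f_t)-\mathcal C^N_t(f_t)=\frac1{\sqrt N}\sum_xf_x\big\{\chi_x\eta(x)-R(\phi_x)\big\}.
\]
By Lemma \ref{lem:stein},
\[
\chi_x\eta(x)-R(\phi_x)-R'(\phi_x)\xi_x=\chi_x\,\cA\big(\cS\iota-R'(\phi_x)\big)+O(1-\chi_x),
\]
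and the family $f_x(\cS\iota-R'(\phi_x))$ is admissible. Take $H=0$ and $w=-fR'(\varphi)$. By \eqref{BGfinal} and the bound on $\cT$, the left side of \eqref{decomp} differs from $\int_0^T\mathcal C^N_t(f_t)\,dt$ by at most $C\sqrt NK^{15}\e_N$ in $L^1$. This completes the proof of Theorem \ref{thm:linear}.

\smallskip
{\it Step 5.} The approximation in Theorem \ref{thm:linear} is linear in $G$. By the Cram\'er--Wold device, it remains to find the limit law of $Y^N_0(G_0)+M^N(G)$ when $G$ is a finite linear combination of dual functions.

For such $G$, the derivative $\partial_zG$ is Lipschitz in $z$, uniformly in $t$. We may therefore replace $g_x$ by its block average $\phi_x+d_x$ in the predictable quadratic variation $Q_N$ of $M^N(G)$, with an error $O(k/N)$. This gives
\[
\E_N|Q_N-\sigma^2|\le C\big(k/N+\sqrt\cE\,\big)\to0,\qquad
\sigma^2:=2\int_0^T\!\!\int_\T\varphi\,(\partial_zG)^2\,dz\,dt .
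\]
The jumps of the martingale are $O(N^{-3/2})$, and their total rate is $O(N^3)$. So, for $\theta\in\R$, the associated exponential martingale is bounded, and its final value is
\[
\exp\big\{i\theta M^N(G)+\tfrac12\theta^2Q_N+O(N^{-3/2})\big\}.
\]
It has conditional mean $1$ given $\eta_0$. Hence
\[
\E_N\big[e^{i\theta(Y^N_0(G_0)+M^N(G))}\big]=e^{-\theta^2\sigma^2/2}\,\E_N\big[e^{i\theta Y^N_0(G_0)}\big]+o(1).
\]
Condition \ref{cond:init}(3) now yields Theorem \ref{thm:clt}.\qed

\section{Replacement in the bulk}\label{sec:bulk}
This section proves Proposition \ref{prop:BG}.

\subsection{Moving a particle}
For bounded functions $B_x(t,\eta)$, $x\in\T_N$, define
\begin{align*}
\dv B&=\sum_x\big\{g_xB_x(\eta-\delta_x)-g_{x+1}B_x(\eta-\delta_{x+1})\big\},\\
Q(B)&=\sum_x\big\{g_xB_x(\eta-\delta_x)^2+g_{x+1}B_x(\eta-\delta_{x+1})^2\big\}.
\end{align*}

\begin{Lem}\label{lem:flow}
We have $\|\dv B\|_*\le CN^{-1}\av{Q(B)}^{1/2}$.
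\end{Lem}

\begin{proof}
Let $U\in L^2(\nu)$, write $U_x=U(\eta+\delta_x)$, and let $\lambda\in\R$. By \eqref{ibp}, Young's inequality and \eqref{dform},
\begin{align*}
\lambda E_\nu[U^2\dv B]&=\lambda\phi_0\sum_xE_\nu\big[B_x(U_x-U_{x+1})(U_x+U_{x+1})\big]\\
&\le-N^2E_\nu[UL_NU]+\frac{\lambda^2}{2N^2}E_\nu\big[U^2Q(B)\big].
\end{align*}
So the self-adjoint operator $N^2L_N+\lambda\dv B-\lambda^2Q(B)/(2N^2)$ is nonpositive at each time. By the Feynman--Kac formula \cite[Appendix 1, Section 7]{KL}, the process started from $\nu$ satisfies
\[
\E_\nu\exp\int_0^t\Big\{\lambda\dv B-\frac{\lambda^2}{2N^2}Q(B)\Big\}ds\le1 .
\]
Use this for both signs of $\lambda$, together with $e^{|a|}\le e^a+e^{-a}$, the entropy inequality and \eqref{entropy}. For $\lambda>0$ we obtain
\[
\E_N\Big|\int_0^t\dv B\,ds\Big|\le\frac{CN}{\lambda}+\frac{\lambda}{2N}\av{Q(B)} .
\]
Optimizing over $\lambda$ and dividing by $N$ proves the lemma.
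\end{proof}

Put $\omega_i=(k-i)/k$ for $0\le i<k$, and $\omega_i=0$ for the other $i\in\T_N$. For any functions $\Gamma_x(t,\eta)$, telescoping along the path from $x$ to $y$ gives
\begin{equation}\label{average}
\sum_x\Big\{g_x\Gamma_x(\eta-\delta_x)-\frac1k\sum_{y=x+1}^{x+k}g_y\Gamma_x(\eta-\delta_y)\Big\}=\dv B,
\qquad B_y=\sum_x\omega_{y-x}\Gamma_x .
\end{equation}
The block and the paths may contain slow sites.

\subsection{Local replacement}
For a function $h$ on $\N_0$, write $\bar h(n)=h(n)\id\{n\le K\}$. Then
\begin{equation}\label{trunc}
\cA\bar h(n)=\overline{\cA h}(n)+g(K+1)h(K)\,\id\{n=K+1\}.
\end{equation}
Fix an admissible family $h_x$, and put $\Theta_x=\cS h_x$. By Lemma \ref{lem:stein}, $|\bar h_x|\le CK^2$ and $|\bar\Theta_x|\le CK^3$.

\begin{Lem}\label{lem:onestep}
Let $\Lambda_x(t,\eta)$ be functions with $|\Lambda_x|\le CK^2$, each of which changes by at most $CK^2/k$ when one particle is removed. Then
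\[
\Big\|\sum_x\big(\bar h_x-\bar\Theta_xd_x\big)\Lambda_x\Big\|_*
\le CK^3N^{-1/3}\Big\langle\sum_x\Lambda_x^2\Big\rangle^{1/2}+CK^5\big(N^{-2/3}+\cT_0\big).
\]
\end{Lem}

\begin{proof}
Apply \eqref{average} with $\Gamma_x(\eta)=\bar\Theta_x(\eta(x))\Lambda_x(\eta)$. Removing a particle at $y\ne x$ does not change $\bar\Theta_x$. So the term indexed by a regular site $x$ equals
\[
\big(\cA\bar\Theta_x-\bar\Theta_xd_x\big)\Lambda_x+O(K^5/k),
\]
and the terms indexed by slow sites vanish. By \eqref{trunc} and $\cA\Theta_x=h_x$,
\[
\cA\bar\Theta_x=\bar h_x+O(K^3)\,\id\{\eta(x)=K+1\}.
\]
These errors contribute at most $CK^5(1/k+\cT_0)$ to the norm.

For any site $v$ with $\eta(v)\ge1$,
\[
|B_y(\eta-\delta_v)|\le CK^3\sum_{y-k<x\le y}|\Lambda_x(\eta)|+CK^5 .
\]
Hence $Q(B)\le CK^6k^2\sum_x\Lambda_x^2+CK^{10}N$. Lemma \ref{lem:flow} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BG}]
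{\it Step 1.} We first show that block averages of the $\bar h_x$ are small. Let
\[
\Sigma_y=\frac1k\sum_x\omega_{y-x}\bar h_x,\qquad
\Lambda_x=\frac1k\sum_y\omega_{y-x}\Sigma_y,\qquad
\varsigma^2=\Big\langle\sum_y\Sigma_y^2\Big\rangle .
\]
Both $\Sigma_y$ and $\Lambda_x$ are bounded by $CK^2$, and change by at most $CK^2/k$ when a particle is removed. Also,
\[
\sum_x\bar h_x\Lambda_x=\sum_y\Sigma_y^2,\qquad\sum_x\Lambda_x^2\le\sum_y\Sigma_y^2 .
\]
Lemma \ref{lem:onestep} and the Cauchy--Schwarz inequality give
\[
\varsigma^2\le CK^3\big(\sqrt\cE+N^{-1/3}\big)\varsigma+CK^5\big(N^{-2/3}+\cT_0\big).
\]
Therefore $\varsigma\le CK^3(\sqrt\cE+N^{-1/3}+\sqrt{\cT_0})$, and so $N^{-1/3}\varsigma\le C\cR$.

\smallskip
{\it Step 2.} Apply \eqref{average} with $\Gamma_x(\eta)=\bar h_x(\eta(x))$. It gives the exact identity
\[
\sum_x\big(\cA\bar h_x-\bar h_xd_x\big)=\dv B,\qquad B_y=k\Sigma_y .
\]
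Here $Q(B)\le Ck^2\sum_y\Sigma_y^2+CK^4N$. By Lemma \ref{lem:flow}, \eqref{trunc} and Step 1,
\[
\Big\|\sum_x\big(\chi_x\cA h_x-\bar h_xd_x\big)\Big\|_*\le C\big(N^{-1/3}\varsigma+K^2/N+K^2\cT_0\big)\le C\cR .
\]

\smallskip
{\it Step 3.} Lemma \ref{lem:onestep} with $\Lambda_x=d_x$ gives
\[
\Big\|\sum_x\big(\bar h_xd_x-\bar\Theta_xd_x^2\big)\Big\|_*\le C\cR .
\]
Adding the last two estimates proves the proposition.
\end{proof}

\section{Estimates from the slow sites}\label{sec:slow}
The only property of the slow sites used in this section is $g_*\le\varphi_*$. The first lemma says that the time-integrated jump rate cannot exceed $\varphi_*t$ by much at any site.

\begin{Lem}\label{lem:super}
For all $x\in\T_N$ and $t\le T$, we have $\E_N[u_x(t)^-]\le C\e_N$.
\end{Lem}

\begin{proof}
At slow sites $u_x\ge0$. Let $x$ be regular, and let $I$ be the maximal interval of regular sites containing it. Let $\mathcal G(x,y)$ be the Green function of $-\Delta$ on $I$, with zero boundary values at the two adjacent slow sites. Then
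\[
\mathcal G\ge0,\qquad\sum_y\mathcal G(x,y)\le\ell_N^2,\qquad|\mathcal G(x,y+1)-\mathcal G(x,y)|\le1 .
\]
By \eqref{conservation},
\[
-N^2\Delta u_y(t)=\eta_t(y)-\eta_0(y)-\widetilde J_{y-1}(t)+\widetilde J_y(t).
\]
The boundary values of $u$ are nonnegative, and so is $\eta_t$. Hence
\[
N^2u_x(t)\ge-\sum_{y\in I}\mathcal G(x,y)\eta_0(y)-\sum_y\big(\mathcal G(x,y+1)-\mathcal G(x,y)\big)\widetilde J_y(t).
\]
By Condition \ref{cond:init}(1), the first sum has mean at most $C\ell_N^2$. The second is centered, with variance at most $CN^2\ell_N$. Thus $\E_N[u_x(t)^-]\le C(\ell_N^2/N^2+\sqrt{\ell_N}/N)$. Finally, by \eqref{epslow},
\[
\sqrt{\ell_N}/N=(\ell_N^2/N^2)^{1/4}(N^{-2/3})^{3/4}\le\e_N .\qedhere
\]
\end{proof}

The second lemma controls the errors caused by the cutoff at $K$.

\begin{Lem}\label{lem:tail}
We have $\cT_0\le C\big(K\sqrt{\e_N\cT}+K^2\e_N\big)$.
\end{Lem}

\begin{proof}
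{\it Step 1.} Let $\gamma(n)=\min\{1,(n/K)^q\}$, and put
\[
\beta(n)=g(n)\gamma(n-1)-\varphi_*\gamma(n).
\]
We have $\gamma(n-1)\ge(1-q/n)\gamma(n)$. By \eqref{gtail}, there is an $n_1$, independent of $N$, such that $\beta(n)\ge c\gamma(n)/n$ for $n\ge n_1$. For $n<n_1$, both $\gamma(n)$ and $|\beta(n)|$ are at most $CK^{-q}\le C\e_N$. So, for all $n\ge0$,
\begin{equation}\label{drift}
\gamma(n)\,\id\{n\le K+1\}\le CK\big(\beta(n)+C\e_N\big).
\end{equation}

\smallskip
{\it Step 2.} For a regular site $x$, let $j(x)$ be the next slow site to its right. Telescoping from $x$ to $j(x)$ gives
\[
\sum_{x\notin\D_N}\big\{g_x\,\gamma(\eta(x)-1)-g_{j(x)}\,\gamma(\eta(x))\big\}=\dv B,
\qquad B_y=\sum_{\substack{x\notin\D_N\\ x\le y<j(x)}}\gamma(\eta(x)).
\]
Since $g_{j(x)}\le\varphi_*$, we get $\sum_{x\notin\D_N}\beta(\eta(x))\le\dv B$.

Each $B_y$ has at most $\ell_N$ terms, and each $x$ occurs in at most $\ell_N$ of the $B_y$. Also, $\gamma$ is nondecreasing with values in $[0,1]$. Hence $Q(B)\le C\ell_N^2\sum_{x\notin\D_N}\gamma(\eta(x))$. Set
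\[
P=\Big\langle\sum_{x\notin\D_N}\gamma(\eta(x))\,\id\{\eta(x)\le K+1\}\Big\rangle .
\]
By \eqref{drift} and Lemma \ref{lem:flow},
\[
P\le CK\big(\sqrt{\e_N(P+\cT)}+\e_N\big).
\]
This implies $P\le C(K\sqrt{\e_N\cT}+K^2\e_N)$. Since $\cT_0\le P$, the lemma follows.
\end{proof}

\section{Energy estimate}\label{sec:energy}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
{\it Step 1.} We compute the evolution of a discrete $H^{-1}$ norm. Let
\[
\bar m=\frac1N\sum_x\big(\eta_0(x)-\bar\rho_x(0)\big),
\]
and for $0\le x<N$ define
\[
\zeta_x(t)=\sum_{y=0}^x\big(\eta_0(y)-\bar\rho_y(0)-\bar m\big)-J_x(t)+N^2\int_0^t(\phi_x-\phi_{x+1})\,ds .
\]
By \eqref{discrete}, $\zeta_x-\zeta_{x-1}=\eta_t(x)-\bar\rho_x-\bar m$ for every $x\in\T_N$. By Condition \ref{cond:init}(2),
\[
\E_N[\bar m^2]\le C\e_N,\qquad\E_N\sum_x\zeta_x(0)^2\le CN^3\e_N .
\]
The drift of $\sum_x\zeta_x^2$ is
\[
N^2\sum_x\big\{-2\zeta_x(\xi_x-\xi_{x+1})+g_x+g_{x+1}\big\}
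=-2N^2\sum_x\big\{(\eta(x)-\bar\rho_x-\bar m)\,\xi_x-g_x\big\}.
\]
Integrate in time and use $\sum_x\zeta_x(t)^2\ge0$. Since $\sum_x\xi_x=\sum_xd_x$, the term containing $\bar m$ contributes at most $C\sqrt{\e_N\cE}$ after division by $2N^3$. By \eqref{discrete}, we may replace $\bar\rho_x$ by $R(\phi_x)+\m_x$ at a cost $C/N$. Moreover, $\phi_x=\varphi_*$ wherever $\m_x\ne0$. We obtain, for all $t\le T$,
\begin{equation}\label{Hminus1}
\frac1N\E_N\int_0^t\sum_xV_x\,ds+X(t)\le C\big(\e_N+\sqrt{\e_N\cE}\,\big),
\end{equation}
where
\[
V_x=(\eta(x)-R(\phi_x))\,\xi_x-g_x,\qquad
X(t)=\frac1N\sum_x\m_0(x/N)\,\E_N\big[u_x(t\wedge\tau(x/N))\big].
\]

\smallskip
{\it Step 2.} We bound $V_x$ from below in three cases. Write $n=\eta(x)$ and $R=R(\phi_x)\le\rho_*$.

If $\chi_x=1$, then $V_x=g(n)(n-1-R)-\phi_x(n-R)=\cA\iota$. The family $\iota$ is admissible, and $\cS\iota\ge c$ by Lemma \ref{lem:stein}. So Proposition \ref{prop:BG} gives
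\[
\frac1N\E_N\int_0^t\sum_x\chi_xV_x\,ds\ge\frac cN\E_N\int_0^t\sum_x\chi_xd_x^2\,ds-C\cR .
\]

If $x$ is regular and $n>K$, then $n-R-1\ge n/2$. By \eqref{gtail} and $q'\ge4$,
\[
V_x=(n-R)(\varphi_*-\phi_x)+(n-R-1)(g(n)-\varphi_*)-\varphi_*\ge\frac n2(\varphi_*-\phi_x)+\varphi_* .
\]

If $x$ is slow, Condition \ref{cond:rates}(1) gives
\[
V_x\ge n(\varphi_*-\phi_x)-n(\varphi_*-g_*(n))-C\ge n(\varphi_*-\phi_x)-C .
\]
After summation over slow sites, the last constant contributes at most $Cn_N/N\le C\e_N$.

\smallskip
{\it Step 3.} By Lemma \ref{lem:super}, $X(t)\ge-C\e_N$. Since $d_x$ is bounded, we also have $\cE\le\av{\sum_x\chi_xd_x^2}+C(\cT+\e_N)$. Taking $t=T$ in \eqref{Hminus1} therefore gives
\[
\cE+\cT+\cB\le C\big(\cR+\e_N+\sqrt{\e_N\cE}\,\big).
\]
By Lemma \ref{lem:tail} and \eqref{epslow},
\[
\cR\le C\big(K^6\sqrt{\e_N(\cE+\cT)}+K^7\e_N\big).
\]
All these quantities are finite. Young's inequality now yields $\cE+\cT+\cB\le CK^{12}\e_N$, and then $\cR\le CK^{12}\e_N$.

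\smallskip
{\it Step 4.} Return to \eqref{Hminus1} for a general $t$, and drop the nonnegative terms found in Step 2. This gives $X(t)\le CK^{12}\e_N$. Now $\m_0$ is bounded below on $F_0$, and $|u|=u+2u^-$. By Lemma \ref{lem:super},
\[
\cU\le C\sup_{t\le T}\big(X(t)+C\e_N\big)\le CK^{12}\e_N .\qedhere
\]
\end{proof}

\section{The backward equation}\label{sec:dual}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
{\it Step 1.} On $\Omega$, consider the backward Dirichlet problem
\begin{equation}\label{dirichlet}
\partial_tP+\partial_z^2(DP)=\partial_tw-\partial_z^2f,\qquad
P=0\text{ on the fronts},\qquad P(T,\cdot)=H'' .
\end{equation}
Each component of $\Omega$ is a strip between two $C^6$ curves, or all of $[0,T]\times\T$. A change of variables which is affine in $z$ straightens such a strip. On $\overline\Omega$, the coefficient $D$ is positive, and $D$ and $w$ are of class $C^6$. The functions $f$ and $w$ vanish for $t$ near $T$, and $H''$ vanishes near $\partial F_T$. So the compatibility conditions hold to every order.

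We use the Schauder theorem for linear parabolic equations \cite[Theorem IV.5.2]{LSU}. If the coefficients and the source are in the parabolic H\"older class $C^{2+\alpha,1+\alpha/2}$, and the data are smooth and compatible, the Dirichlet problem has a solution in $C^{4+\alpha,2+\alpha/2}$. The same holds in the periodic case. Thus $P$ and $\partial_zP$ are Lipschitz on $\overline\Omega$, and $\partial_z^2P$ and $\partial_tP$ are continuous there.

In particular, $|P(t,z)|\le C\operatorname{dist}(z,F_t)$ near the fronts. By the Stefan conditions, $\partial_z\varphi$ is bounded away from zero on the fluid side of the fronts. Away from the fronts, $\varphi_*-\varphi$ is bounded below on $\Omega$. Hence
\begin{equation}\label{hopf}
|P|\le C(\varphi_*-\varphi)\quad\text{on }\Omega .
\end{equation}

\smallskip
{\it Step 2.} Extend $DP$ by zero outside $\Omega$, which gives a Lipschitz function, and define
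\[
G(t,z)=H(z)+\int_t^T(f+DP)(s,z)\,ds .
\]
Then $G$ is Lipschitz, and
\[
\partial_zG=H'+\int_t^T\partial_zf\,ds+\int_{t\vee\tau(z)}^T\partial_z(DP)\,ds .
\]
This is Lipschitz in $z$ because $\tau$ is. We differentiate once more, in three regions.

If $(t,z)\in\Omega$, then $[t,T]\times\{z\}\subset\Omega$, because the condensed region shrinks. By \eqref{dirichlet},
\[
\partial_z^2G=H''+\int_t^T\partial_s(w-P)\,ds=P-w .
\]
If $t<\tau(z)<T$, the same computation and $P(\tau(z),z)=0$ give
\[
\partial_z^2G=\int_t^{\tau(z)}\partial_z^2f\,ds-w(\tau(z),z)-\tau'(z)\,\partial_z(DP)(\tau(z),z).
\]
If $z$ is in the interior of $F_T$, then
\[
\partial_z^2G=H''+\int_t^T\partial_z^2f\,ds .
\]

The first formula shows that $p=P$ on $\Omega$. So $G$ solves the required equation, and (2) is \eqref{hopf}. On each arc swept by a front, $\tau$ is the inverse function of that front, and so is of class $C^6$. Also, $w$ is Lipschitz on $[0,T]\times\T$. Items (1) and (3) can now be read off from the three formulas.

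\smallskip
{\it Step 3.} For uniqueness, let $G$ be the difference of two solutions. Then $\partial_tG=-D\,\partial_z^2G$ and $G(T,\cdot)=0$. Since $\partial_tG$ and $\partial_z^2G$ are bounded,
\[
\frac d{dt}\int_\T(\partial_zG)^2\,dz=2\int_\T D\,(\partial_z^2G)^2\,dz\ge0 .
\]
The integral on the left vanishes at time $T$, so $\partial_zG=0$. Then $\partial_tG=0$, and $G=0$.
\end{proof}

\end{document}
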